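\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Jac}{Jac}

\title[Quantum invariants and the topological type of plane branches]
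{Quantum invariants, Hilbert schemes and the topological type of plane branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Euler numbers of the punctual Hilbert schemes of a plane curve singularity
are computed by quantum invariants of its link, so they depend only on its
embedded topological type. We prove the converse for irreducible germs.

In fact, any one nontrivial Reshetikhin--Turaev invariant of the knot, for
instance the ordinary Jones polynomial, determines the topological type of a
plane branch. So does the weight polynomial of the Jacobian factor. For germs
with three branches the Jones polynomial does not even determine the
multiplicity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
In 1932 Burau \cite{Bu} and Zariski \cite{Za} showed that the Alexander
polynomial of the knot of a plane branch determines its Puiseux pairs. Yamamoto
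\cite{Ya} extended this to all reduced plane curve germs, using the
multivariable Alexander polynomial.

Quantum link invariants entered the subject much later, through moduli spaces of
ideals. Oblomkov and Shende \cite{OS} conjectured, and Maulik \cite{Ma} proved,
a formula for the HOMFLY polynomial of the link in terms of the punctual Hilbert
schemes $C_o^{[n]}$ of the germ $(C,o)$. It implies that the Euler numbers
$\chi(C_o^{[n]})$ are topological invariants. These numbers are equivalent to
the local BPS numbers of Pandharipande and Thomas \cite{PT}, which Shende
\cite{Sh} identified with the multiplicities of the Severi strata in the versal
deformation of $(C,o)$. Kivinen and Tsai \cite{KT} proved that the weight
polynomial of the Jacobian factor of a branch is also a topological invariant.

This paper is about the inverse problem. Does the theorem of Burau and Zariski
hold for the Jones polynomial? Do the Euler numbers of the Hilbert schemes, or
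the weight polynomial of the Jacobian factor, determine the branch up to
topological equivalence? We answer all three questions affirmatively.

\subsection{Earlier work}
Much is known about computing these invariants from the Puiseux pairs. The
formula of Rosso and Jones for torus knots \cite{RJ} extends to cables
\cite{Mo,MM,vdV}, and Cherednik and Danilenko \cite{CD} gave a refinement for
iterated torus knots. Extreme terms of cabling formulas were studied in
\cite{KaT,Ma}. Mroczkowski \cite[Section 6]{Mr} used the Jones polynomials of
algebraic knots to decide which of them have Hopf crossing number at most one.
For computations of Jacobian factors and Hilbert schemes see
\cite{Pi,GMO,KT,HMZ}.

For branches with one Puiseux pair the Jones polynomial and the Hilbert series
have short closed formulas, from which the pair can be read off. With more pairs
one gets iterated sums whose terms overlap and cancel. To our knowledge, none of
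the three questions had been answered for arbitrary branches.

\subsection{Quantum invariants and the topological type}
Let $\fg$ be a complex simple Lie algebra and $\lambda$ a dominant weight. The
Reshetikhin--Turaev invariant $W_K(\lambda)$ of a knot $K$ is a Laurent
polynomial in a root of one variable $t$.

\begin{theorem}\normalfont\textbf{[Theorem \ref{thm:main}]}
\textit{Fix any $\fg$ and any $\lambda\neq0$. Two plane branches with knots $K$
and $K'$ have the same embedded topological type if and only if
$W_K(\lambda)=W_{K'}(\lambda)$.}
\end{theorem}

\noindent Only one colour is used, and it does not depend on the branches. Thus
the Jones polynomial classifies algebraic knots. Hence so do the HOMFLY and
Kauffman polynomials and Khovanov homology.

The proof is an algorithm which reads the generators of the semigroup of the
branch from an initial part of the invariant. Kubasch and Schefler \cite{KS}
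used a technique of this kind to show that lattice cohomology is a complete
invariant of plane branches. In our setting the generators are not visible
directly. Each of them appears as the order of the difference between the
invariant and a comparison series built from the preceding generators.

\subsection{Hilbert schemes, Jacobians and reducible germs}
The algorithm is uniform in $N$ for $\fg=\fsl_N$. Together with Maulik's
theorem this gives the following.

\begin{theorem}\normalfont\textbf{[Theorem \ref{thm:hilb}, Corollary \ref{cor:bps}]}
\textit{The Euler numbers $\chi(C_o^{[n]})$, $n\geq0$, of a plane branch
determine its embedded topological type among all reduced plane curve germs. The
same holds for its sequence of BPS numbers, that is, for the multiplicities of
its Severi strata.}
\end{theorem}

\noindent For any two inequivalent branches we also find the exact smallest $n$
at which the Euler numbers differ. A second family of comparison series, applied
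to the formula of \cite{KT}, handles the Jacobian factor.

\begin{theorem}\normalfont\textbf{[Theorem \ref{thm:jac}]}
\textit{The weight polynomial of the Jacobian factor of a plane branch
determines its embedded topological type.}
\end{theorem}

\noindent Irreducibility is needed in the first theorem. For every $r\geq3$ we
construct arbitrarily many inequivalent germs with $r$ branches and the same
Jones polynomial. We do not know whether the Jones polynomial classifies germs
with two branches, nor whether the numbers $\chi(C_o^{[n]})$ classify all
reduced plane curve germs.

\subsection{Structure of the paper}
Section \ref{sec:rt} fixes conventions and establishes the cabling formula. The
main theorem is proved in Section \ref{sec:main}. Sections \ref{sec:hilb} and
\ref{sec:jac} treat Hilbert schemes and Jacobian factors. Section
\ref{sec:red} contains the reducible examples.

\section{Quantum invariants of cables}\label{sec:rt}

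\subsection{Conventions}
Let $\fg$ be a complex simple Lie algebra with set of simple roots $\Pi$ and
Weyl vector $\rho$. Normalize the invariant form so that short roots have square
length $2$. Recall that $(\rho,\alpha)=(\alpha,\alpha)/2$ for $\alpha\in\Pi$.
All weights are integral, and $\nu\leq\nu'$ means that $\nu'-\nu$ is a sum of
simple roots. For dominant $\lambda$ let $V_\lambda$ be the irreducible module
of highest weight $\lambda$, with character
$\ch V_\lambda=\sum_\eta\dim V_\lambda[\eta]\,z^\eta$, and put
\[
\Pi_\lambda:=\{\alpha\in\Pi\mid(\lambda,\alpha)>0\}.
\]
The Adams operation $\psi^p$ sends $z^\eta$ to $z^{p\eta}$.

Our series in $t$ have rational exponents with bounded denominators. The
smallest exponent occurring in $f$ is $\ord f$, and ``$+\cdots$'' stands for
terms of strictly higher order.

Reshetikhin and Turaev \cite{RT} attach an invariant to every framed oriented
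link whose components are coloured by dominant weights. We write $W_L$ for its
value when each component of $L$ has framing zero.

\begin{theorem}\label{thm:rt}
With a suitable choice of the variable $t$, the invariant has the following
standard properties.
\begin{enumerate}
\item The value on the unknot coloured by $\lambda$ is
\[
\dim_tV_\lambda=t^{-(\lambda,\rho)}\prod_{\alpha>0}
\frac{1-t^{(\lambda+\rho,\alpha)}}{1-t^{(\rho,\alpha)}}.
\]
Components coloured by $0$ may be erased.
\item Raising the framing of a component of colour $\lambda$ by one multiplies
the invariant by $\theta_\lambda:=t^{-(\lambda,\lambda+2\rho)/2}$.
\item For $\fg=\fsl_2$, let all $r$ components of $L$ have colour $\rho$. Then
the Jones polynomial of $L$ is
\[
J_L=(-1)^{r-1}\,t^{3\lk(L)/2}\,\frac{W_L}{t^{1/2}+t^{-1/2}},
\]
where $\lk(L)$ is the sum of the linking numbers of all pairs of components.
\item For $\fg=\fsl_N$, the first fundamental weight $\omega_1$ and a knot $K$,
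we have $W_K(\omega_1)=\mathsf P(K;t^{N/2},t^{1/2})$. Here $\mathsf P(K;v,s)$ is
the HOMFLY polynomial, with skein relation
$v\mathsf P(L_-)-v^{-1}\mathsf P(L_+)=(s-s^{-1})\mathsf P(L_0)$ and value
$(v-v^{-1})/(s-s^{-1})$ on the unknot.
\end{enumerate}
\end{theorem}

\subsection{The cabling formula}
Let $p\geq2$ and $q\geq1$ be coprime. The \emph{$(p,q)$-cable} of a knot $K$ is
the curve on the boundary of a thin tubular neighbourhood of $K$ whose class is
$p$ Seifert longitudes plus $q$ meridians. The next formula is essentially that
of Rosso and Jones \cite{RJ}, see also \cite{Mo,MM}. We need a version in which
the core is kept, so we repeat their argument.

\begin{prop}\label{prop:cable}
Let $K$ be a component of a coloured link $L$, and write $W_L(\nu)$ for the
invariant when $K$ has colour $\nu$. Let $L'$ be obtained by giving $K$ the
colour $\sigma$ and adding its $(p,q)$-cable with colour $\lambda$. If
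$\ch V_\sigma\cdot\psi^p(\ch V_\lambda)=\sum_\nu c_\nu\ch V_\nu$, then
\begin{equation}\label{eq:cable}
W_{L'}=\theta_\lambda^{-pq}\,\theta_\sigma^{-q/p}
\sum_\nu c_\nu\,\theta_\nu^{q/p}\,W_L(\nu).
\end{equation}
\end{prop}

\begin{proof}
Put $t=\exp(h)$ and work with modules over the quantum group over $\bC[[h]]$.
Let $X=V_\sigma\otimes V_\lambda^{\otimes p}$ and $H_\nu=\Hom(V_\nu,X)$. If we
colour $K$ by $X$ and insert an endomorphism $f$ of $X$ on it, the invariant
becomes $\sum_\nu\tr(f|H_\nu)W_L(\nu)$.

Mark the centre of a disc and the vertices of a concentric regular $p$-gon.
Rotating the disc through the angle $2\pi/p$ traces out a braid. Give its
central strand the constant framing and the other strands the radial framing,
and let $\tau$ be the resulting endomorphism of $X$. The closure of $\tau^q$
along $K$ consists of $K$ with framing $0$ and its cable with framing $pq$.
Therefore
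\[
\theta_\lambda^{pq}\,W_{L'}=\sum_\nu\tr(\tau^q|H_\nu)\,W_L(\nu).
\]
The framed braid $\tau^p$ is the full twist of all strands, with the framing of
the central strand lowered by one. So it acts on $H_\nu$ as the scalar
$\theta_\nu/\theta_\sigma$, and $(\theta_\sigma/\theta_\nu)^{1/p}\tau$ has finite
order on $H_\nu$. It follows that
$(\theta_\sigma/\theta_\nu)^{q/p}\tr(\tau^q|H_\nu)$ is a sum of roots of unity.
In particular, it equals its value at $h=0$.

At $h=0$ the map $\tau^q$ permutes the factors $V_\lambda$ by a $p$-cycle. The
trace on $X$ of such a cycle composed with an element $z$ of the maximal torus
is $\ch V_\sigma(z)\,\ch V_\lambda(z^p)$. Hence the trace of the cycle on
$H_\nu$ is $c_\nu$.
\end{proof}

For $\sigma=0$ we need the two top layers of the sum.

\begin{lemma}\label{lem:adams}
Let $p\geq2$ and $\psi^p(\ch V_\lambda)=\sum_\nu c_\nu\ch V_\nu$. Then
$c_{p\lambda}=1$, and $c_{p\lambda-\alpha}=-1$ for $\alpha\in\Pi_\lambda$. Every
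other $\nu$ with $c_\nu\neq0$ satisfies $\nu<p\lambda-\alpha$ for some
$\alpha\in\Pi_\lambda$.
\end{lemma}

\begin{proof}
The weights $p\lambda-\alpha$, $\alpha\in\Pi_\lambda$, are dominant because
$p\geq2$. Let $\Omega$ be the set of weights which are $\leq$ one of them. A
highest weight vector of $V_\lambda$ is killed by the lowering operators of the
simple roots outside $\Pi_\lambda$. So each weight $\eta\neq\lambda$ of
$V_\lambda$ satisfies $\eta\leq\lambda-\alpha$ for some $\alpha\in\Pi_\lambda$.
The same applies to $V_{p\lambda}$. Thus
\[
\xi:=\psi^p(\ch V_\lambda)-\ch V_{p\lambda}
\]
is supported in $\Omega$. A maximal $\nu$ for which $\ch V_\nu$ occurs in $\xi$
lies in the support of $\xi$. Hence all $\nu$ that occur lie in $\Omega$.

For $\alpha\in\Pi_\lambda$ the weight $p\lambda-\alpha$ is maximal in $\Omega$.
So $c_{p\lambda-\alpha}$ is the coefficient of $z^{p\lambda-\alpha}$ in $\xi$.
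This weight has multiplicity one in $V_{p\lambda}$. It does not occur in
$\psi^p(\ch V_\lambda)$, as $\alpha/p$ is not in the root lattice.
\end{proof}

\section{The quantum invariants of plane branches}\label{sec:main}

\subsection{}
Our goal in this section is the quantum analogue of the theorem of Burau and
Zariski.

\begin{theorem}\label{thm:main}
Let $\fg$ be a complex simple Lie algebra and $\lambda\neq0$ a dominant weight.
Let $(C,o)$ and $(C',o)$ be plane branches with knots $K$ and $K'$. The
following are equivalent:
\begin{enumerate}
\item $(C,o)$ and $(C',o)$ have the same embedded topological type;
\item $W_K(\lambda)=W_{K'}(\lambda)$;
\item $W_K(\lambda)$ and $W_{K'}(\lambda)$ agree up to a monomial factor.
\end{enumerate}
\end{theorem}

\noindent Only the implication $(3)\Rightarrow(1)$ needs proof. We begin with
the numerical data of a branch.

\subsection{Preliminaries on plane branches}

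\begin{notation}\label{not:branch}
Let $\beta_0<\dots<\beta_g$ be the minimal generators of the semigroup of values
of a plane branch $(C,o)$. For a smooth branch $g=0$ and $\beta_0=1$. Put
$e_i=\gcd(\beta_0,\dots,\beta_i)$. For $1\leq i\leq g$ put
\[
p_i=\frac{e_{i-1}}{e_i},\qquad q_i=\frac{\beta_i}{e_i},\qquad
\gamma_i=\frac{q_i}{p_i}=\frac{\beta_i}{e_{i-1}},\qquad a_i=p_iq_i,
\]
and set $a_0=0$. Finally let $\mu_{-1}=\mu_0=0$ and
\begin{equation}\label{eq:mu}
\mu_i=p_i\mu_{i-1}+(p_i-1)(q_i-1)\qquad(1\leq i\leq g).
\end{equation}
Every quantity with index $i$ depends only on $\beta_0,\dots,\beta_i$.
\end{notation}

\begin{prop}\label{prop:classical}
The following facts are classical, see \cite{EN,Wa}.
\begin{enumerate}[label=(\roman*)]
\item Two branches have the same embedded topological type exactly when they
have the same sequence $\beta_0,\dots,\beta_g$.
\item We have $e_0>e_1>\dots>e_g=1$. In particular $p_i\geq2$, the integers
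$p_i,q_i$ are coprime, and $e_{i-1}$ does not divide $\beta_i$.
\item We have $\beta_{i+1}>p_i\beta_i$ for $1\leq i<g$.
\item Let $K_0$ be the unknot and $K_i$ the $(p_i,q_i)$-cable of $K_{i-1}$. Then
$K_g$ is the knot of $(C,o)$, and $\mu_g=2\delta$ is its Milnor number.
\end{enumerate}
\end{prop}

\noindent By (ii), the sequence of generators of one branch cannot be a proper
initial segment of that of another. So for inequivalent branches there is a
smallest index $i$ with $\beta_i\neq\beta_i'$. We say that the branches
\emph{first differ at $i$}.

\begin{lemma}\label{lem:ineq}
\begin{enumerate}[label=\alph*)]
\item $\gamma_i>a_{i-1}\geq\mu_{i-1}$ for $1\leq i\leq g$.
\item $\beta_{i+1}-\beta_i>\mu_i-\mu_{i-1}\geq0$ for $0\leq i<g$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The inequality $\gamma_1>0$ is clear, and $\gamma_{i+1}>a_i$ is (iii) divided
by $e_i$. We have $\mu_0=a_0$. If $\mu_{i-1}\leq a_{i-1}$, then
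$p_i\mu_{i-1}<q_i$, and \eqref{eq:mu} gives $\mu_i<q_i+(p_i-1)q_i=a_i$.

b) The case $i=0$ is clear. For $1\leq i<g$ we have $\mu_{i-1}<q_i$ by a), and
$2q_i\leq\beta_i$ since $e_i\geq2$. Thus
\[
0\leq\mu_i-\mu_{i-1}=(p_i-1)(\mu_{i-1}+q_i-1)<(p_i-1)\beta_i
<\beta_{i+1}-\beta_i.\qedhere
\]
\end{proof}

\subsection{Idea of the proof}\label{subs:idea}
The knot $K_g$ winds $e_i$ times along $K_i$. We will approximate its invariant
by that of $K_i$ with the colour $e_i\lambda$. After normalization this is a
series $A_i$ which involves only $\beta_0,\dots,\beta_i$. We also use a series
$A_{-1}$ which is the same for all branches.

Take $\fg=\fsl_2$, $\lambda=\rho$ and the semigroup $\langle4,6,13\rangle$. The
formulas of the next subsection give
\begin{align*}
(1-t)A_{-1}&=1,\\
(1-t)A_0&=1-t^5,\\
(1-t)A_1&=1-t^5-t^7+t^{10}+t^{11}-t^{12},\\
(1-t)A_2&=1-t^5-t^7+t^{10}+t^{11}-2t^{12}+t^{13}=t^{-8}(1-t^2)J_{K_2}.
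\end{align*}
Consecutive lines first differ in degrees $5$, $7$ and $12$. These are the
numbers $\beta_i+1-\mu_{i-1}$. Note that the term which carries $\beta_2$
collides with a term of the previous line. It can be recognized only after all
of $A_1$ has been subtracted.

Two things have to be proved in general. The order of $A_i-A_{i-1}$ must
determine $\beta_i$, and these orders must increase with $i$, so that later
cablings do not disturb earlier ones.

\subsection{The comparison series}
Fix a branch, with knots $K_0,\dots,K_g$ as above.

\begin{definition}
For dominant $\nu$ put
\begin{align*}
F_i(\nu)&:=t^{(1-\mu_i)(\nu,\rho)}\,W_{K_i}(\nu)&&(0\leq i\leq g),\\
\phi_i(\nu)&:=\tfrac12\gamma_i(\nu,\nu)+(\gamma_i+1-\mu_{i-1})(\nu,\rho)
&&(1\leq i\leq g).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:F}
\begin{enumerate}[label=\alph*)]
\item Let $i\geq1$, let $\eta$ be dominant, and write
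$\psi^{p_i}(\ch V_\eta)=\sum_\nu c_\nu\ch V_\nu$. Then
\begin{equation}\label{eq:rec}
F_i(\eta)=\sum_\nu c_\nu\,t^{\phi_i(p_i\eta)-\phi_i(\nu)}\,F_{i-1}(\nu).
\end{equation}
\item If $\nu<\nu'$ are dominant, then $\phi_i(\nu)<\phi_i(\nu')$.
\item $F_i(\nu)=1+\cdots$ for all $i\geq0$ and all dominant $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Apply \eqref{eq:cable} with $\sigma=0$. The exponent of $t$ in front of
$c_\nu F_{i-1}(\nu)$ is
\[
\tfrac12a_i(\eta,\eta)+(a_i+1-\mu_i)(\eta,\rho)-\phi_i(\nu).
\]
By \eqref{eq:mu} we have $a_i+1-\mu_i=p_i(\gamma_i+1-\mu_{i-1})$. As
$a_i=p_i^2\gamma_i$, the first two terms add up to $\phi_i(p_i\eta)$.

b) We have
\[
\phi_i(\nu')-\phi_i(\nu)=\big(\nu'-\nu,\ \tfrac12\gamma_i(\nu+\nu')
+(\gamma_i+1-\mu_{i-1})\rho\big).
\]
By Lemma \ref{lem:ineq} a), the second entry pairs positively with each simple
root.

c) For $i=0$ use Theorem \ref{thm:rt} (1). For $i\geq1$, Lemma \ref{lem:adams}
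and b) show that \eqref{eq:rec} consists of $F_{i-1}(p_i\eta)$ and of terms
carrying a positive power of $t$. The claim follows by induction.
\end{proof}

\begin{definition}\label{def:A}
Fix a dominant weight $\lambda\neq0$. The \emph{comparison series} of the branch
are
\[
A_{-1}:=\prod_{\substack{\alpha>0\\(\lambda,\alpha)>0}}
\frac1{1-t^{(\rho,\alpha)}},\qquad A_i:=F_i(e_i\lambda)\quad(0\leq i\leq g).
\]
For $0\leq i\leq g$ and $\alpha\in\Pi_\lambda$ put
\[
D_{i,\alpha}:=\beta_i(\lambda,\alpha)+(1-\mu_{i-1})(\rho,\alpha),\qquad
D_i:=\min_{\alpha\in\Pi_\lambda}D_{i,\alpha}.
\]
Let $k_i\geq1$ be the number of $\alpha\in\Pi_\lambda$ at which the minimum is
attained.
\end{definition}

\noindent The series $A_i$ depends only on $\beta_0,\dots,\beta_i$. By Lemma
\ref{lem:F} c), the last one, $A_g$, is $W_{K_g}(\lambda)$ divided by its lowest
term.

\subsection{The first deviation}
The next statement contains both facts announced in Subsection
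\ref{subs:idea}.

\begin{prop}\label{prop:dev}
For $0\leq i\leq g$ we have $A_g-A_{i-1}=-k_i\,t^{D_i}+\cdots$.
\end{prop}

\noindent We first treat a single cabling.

\begin{lemma}\label{lem:step}
For $0\leq i\leq g$ we have $A_i-A_{i-1}=-k_i\,t^{D_i}+\cdots$.
\end{lemma}

\begin{proof}
Let $i=0$. By Theorem \ref{thm:rt} (1),
\[
A_0=A_{-1}\prod_{\substack{\alpha>0\\(\lambda,\alpha)>0}}
\big(1-t^{(\beta_0\lambda+\rho,\alpha)}\big).
\]
A root in this product either lies in $\Pi_\lambda$ or is strictly greater than
a root in $\Pi_\lambda$. So the smallest exponent is attained only on
$\Pi_\lambda$, where the exponents are the numbers $D_{0,\alpha}$. This proves
the claim for $i=0$.

Let $i\geq1$. Apply \eqref{eq:rec} to $\eta=e_i\lambda$, and put
$\Lambda=p_i\eta=e_{i-1}\lambda$. Note that $\Pi_\eta=\Pi_\lambda$. By Lemma
\ref{lem:adams}, the term $\nu=\Lambda$ of the sum is exactly $A_{i-1}$. For
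$\alpha\in\Pi_\lambda$ the term $\nu=\Lambda-\alpha$ has coefficient $-1$ and
exponent
\[
\phi_i(\Lambda)-\phi_i(\Lambda-\alpha)
=\gamma_i(\Lambda,\alpha)-\tfrac12\gamma_i(\alpha,\alpha)
+(\gamma_i+1-\mu_{i-1})(\rho,\alpha)=D_{i,\alpha}.
\]
Here we used $\gamma_ie_{i-1}=\beta_i$ and $(\alpha,\alpha)=2(\rho,\alpha)$.
Every remaining $\nu$ is strictly smaller than one of the dominant weights
$\Lambda-\alpha$, so its exponent exceeds $D_i$ by Lemma \ref{lem:F} b). Since
each $F_{i-1}(\nu)$ is $1+\cdots$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dev}]
For $\alpha\in\Pi_\lambda$ the ratio $(\lambda,\alpha)/(\rho,\alpha)$ is a
positive integer. Hence for $0\leq j<g$, Lemma \ref{lem:ineq} b) gives
\[
D_{j+1,\alpha}-D_{j,\alpha}\geq
\big(\beta_{j+1}-\beta_j-\mu_j+\mu_{j-1}\big)(\rho,\alpha)>0.
\]
Thus $D_0<D_1<\dots<D_g$. Now write $A_g-A_{i-1}=\sum_{j=i}^g(A_j-A_{j-1})$ and
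apply Lemma \ref{lem:step}.
\end{proof}

\subsection{The algorithm}\label{subs:alg}
Suppose that $W_K(\lambda)$ is given up to a monomial factor, where $K$ is the
knot of an unknown plane branch.
\begin{enumerate}
\item Divide the given polynomial by its lowest term, call the result $F$, and
set $i=0$.
\item From the generators $\beta_0,\dots,\beta_{i-1}$ found so far, compute
$\mu_{i-1}$ and $A_{i-1}$.
\item Put $D=\ord(F-A_{i-1})$. Then
\[
\beta_i=\max_{\alpha\in\Pi_\lambda}
\frac{D+(\mu_{i-1}-1)(\rho,\alpha)}{(\lambda,\alpha)}.
\]
\item If $\gcd(\beta_0,\dots,\beta_i)=1$, stop. Otherwise increase $i$ by one
and return to step (2).
\end{enumerate}
For the Jones polynomial, step (3) reads $\beta_i=D+\mu_{i-1}-1$.

\begin{proof}[Proof of the algorithm and of Theorem \ref{thm:main}]
By Lemma \ref{lem:F} c), step (1) produces $F=A_g$. Step (2) uses \eqref{eq:mu},
\eqref{eq:rec} and Definition \ref{def:A}. By Proposition \ref{prop:dev}, the
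number $D$ in step (3) is $D_i$. So $D\leq D_{i,\alpha}$ for all
$\alpha\in\Pi_\lambda$, with equality for at least one $\alpha$. This is the
stated formula for $\beta_i$. By Proposition \ref{prop:classical} (ii), the
algorithm stops exactly at $i=g$. It has then found all generators, and they
determine the embedded topological type.
\end{proof}

\begin{corollary}\label{cor:diff}
Suppose that two branches first differ at $i$, with $\beta_i<\beta_i'$. Then
their normalized invariants satisfy $A'_{g'}-A_g=k_i\,t^{D_i}+\cdots$.
\end{corollary}

\begin{proof}
The branches share $A_{i-1}$ and $\mu_{i-1}$. Hence $D_i<D_i'$, and Proposition
\ref{prop:dev} applies to both.
\end{proof}

\begin{remark}
A link with $r$ components has $J_L(1)=(-2)^{r-1}$. So the Jones polynomial
determines the type of a branch even among all reduced plane curve germs.
\end{remark}

\section{Hilbert schemes of points and the topological type}\label{sec:hilb}

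\subsection{}
Let $(C,o)$ be a reduced plane curve germ with local ring $\cO$, link $L$ and
Milnor number $\mu$. The punctual Hilbert scheme $C_o^{[n]}$ parametrizes the
ideals $I\subset\cO$ of colength $n$. Write $\operatorname{gen}(I)$ for the
minimal number of generators of $I$. Maulik's theorem \cite[Theorem 1.1]{Ma}
states that
\begin{equation}\label{eq:maulik}
\mathsf P(L;v,s)=\Big(\frac vs\Big)^{\mu-1}\sum_{n\geq0}s^{2n}
\int_{C_o^{[n]}}(1-v^2)^{\operatorname{gen}(I)}\,d\chi .
\end{equation}

\begin{theorem}\label{thm:hilb}
Suppose that the plane branches $(C,o)$ and $(C',o)$ first differ at $i$, with
$\beta_i<\beta_i'$. Put $d=\beta_i+1-\mu_{i-1}$. Then
\[
\chi\big((C')_o^{[n]}\big)=\chi\big(C_o^{[n]}\big)\ \text{ for }n<d,
\qquad\chi\big((C')_o^{[d]}\big)=\chi\big(C_o^{[d]}\big)+1.
\]
\end{theorem}

\begin{proof}
Take $\fg=\fsl_N$ with $N>d$, and $\lambda=\omega_1$. Then
$(\lambda,\rho)=(N-1)/2$. Theorem \ref{thm:rt} (4) and \eqref{eq:maulik} give
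\[
A_g=\sum_{n\geq0}t^n\int_{C_o^{[n]}}(1-t^N)^{\operatorname{gen}(I)}\,d\chi
\equiv\sum_{n\geq0}\chi\big(C_o^{[n]}\big)\,t^n\pmod{t^N},
\]
and likewise for $C'$. The set $\Pi_\lambda$ consists of one root $\alpha$, with
$(\lambda,\alpha)=(\rho,\alpha)=1$. Hence $D_i=d$ and $k_i=1$, and Corollary
\ref{cor:diff} gives the result.
\end{proof}

\begin{example}
For the semigroups $\langle4,6,13\rangle$ and $\langle4,6,15\rangle$ we have
$i=2$ and $d=12$. For $0\leq n\leq11$ the Euler numbers of both are
\[
1,\ 1,\ 2,\ 3,\ 5,\ 6,\ 9,\ 10,\ 13,\ 14,\ 17,\ 18.
\]
For $n=12$ they are $20$ and $21$ respectively.
\end{example}

\subsection{BPS numbers and Severi strata}
Suppose that $(C,o)$ has $r$ branches and delta invariant $\delta$. For
$0\leq j\leq\delta$, consider the closure of the locus of curves with
$\delta-j$ nodes in the base of a versal deformation. Let $n_j\geq1$ be its
multiplicity at the origin. Shende \cite[Theorem A$'$]{Sh} proved that
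\begin{equation}\label{eq:shende}
\sum_{n\geq0}\chi\big(C_o^{[n]}\big)\,t^n
=\sum_{j=0}^\delta n_j\,t^{\delta-j}(1-t)^{2j-r}.
\end{equation}
This says that the $n_j$ are the local BPS numbers of the germ.

\begin{corollary}\label{cor:bps}
Let $(C,o)$ be a plane branch and $(C',o)$ any reduced plane curve germ. If they
have the same Euler numbers of punctual Hilbert schemes, or the same sequence
$(n_0,\dots,n_\delta)$, then they have the same embedded topological type.
\end{corollary}

\begin{proof}
The length of the sequence $(n_j)$ gives $\delta$. If $\delta=0$, then $r=1$.
Otherwise the coefficients of $1$ and $t$ in \eqref{eq:shende} give
$n_\delta=1$ and $n_{\delta-1}=2\delta-r+1$. So the sequence determines $r$, and
with it the series \eqref{eq:shende}. It remains to treat the first hypothesis.
As $n_0\neq0$, the series has a pole of order exactly $r$ at $t=1$. Hence $C'$
is a branch, and Theorem \ref{thm:hilb} applies.
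\end{proof}

\section{The Jacobian factor and the topological type}\label{sec:jac}

\subsection{}
Let $(C,o)$ be a plane branch and $\overline\cO$ the normalization of its local
ring. The \emph{Jacobian factor} $\Jac(C,o)$ is the projective variety of
$\cO$-submodules of $\overline\cO$ of codimension $\delta$. It is homeomorphic
to the compactified Jacobian of a rational curve whose only singularity is
$(C,o)$. By the result recalled below, its Hodge--Deligne polynomial has the
form $P_C(uv)$. We call $P_C(t)$ the \emph{weight polynomial}. When $\Jac(C,o)$
has an affine paving, the coefficients of $P_C$ are its even Betti numbers.

\begin{theorem}\label{thm:jac}
Two plane branches have the same embedded topological type if and only if their
Jacobian factors have the same weight polynomial.
\end{theorem}

\noindent The Euler number $P_C(1)$ is not enough: it equals $5$ for both
$\langle2,9\rangle$ and $\langle3,4\rangle$.

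\subsection{The formula of Kivinen and Tsai}
Keep Notation \ref{not:branch} and put $s_i=\gamma_i-a_{i-1}>0$. The Newton
pairs of the branch are $(p_i,b_i)$, where $b_i=p_is_i$.

Let $X_n$ be the set of integer sequences $x=(x_1\geq\dots\geq x_n=0)$. Put
$|x|=\sum_jx_j$, and let $\operatorname{run}(x)$ be the list of the lengths of
the maximal constant blocks of $x$. Call $x$ \emph{$i$-admissible} if
$x_j\leq s_i(n-j)$ for all $j$, and let $X_n^i$ be the set of these sequences.
The elements of $X^i_{kp_i}$ encode the Dyck paths in a $kp_i\times kb_i$
rectangle, and the area of such a path is
\[
\operatorname{area}(x)=\sum_{j=0}^{kp_i-1}\lfloor s_ij\rfloor-|x|
=\tfrac12\big(k^2p_ib_i-kp_i-kb_i+k\big)-|x|.
\]
Define polynomials $R_{i,k}(u)$, $k\geq1$, by $R_{0,k}=1$ and
\begin{equation}\label{eq:R}
R_{i,k}(u)=\sum_{x\in X^i_{kp_i}}u^{\operatorname{area}(x)}
\prod_{\ell\in\operatorname{run}(x)}R_{i-1,\ell}(u).
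\end{equation}

\begin{theorem}[Kivinen--Tsai]\label{thm:KT}
We have $P_C(t)=t^\delta R_{g,1}(t^{-1})$.
\end{theorem}

\noindent This is the spherical case of the nested Dyck path formula of
\cite[Section 1.1, Theorems 1.8 and 1.10]{KT}, where the Newton pairs are listed
in the opposite order. It is proved there as a point count over finite fields,
and it yields the Hodge--Deligne polynomial by Katz's theorem \cite{Ka}.

We rewrite the recursion so that it starts from the lowest term. Put
$\Delta_i(k)=a_i\binom k2+k\mu_i/2$ and
$G_{i,k}=t^{\Delta_i(k)}R_{i,k}(t^{-1})$. Thus $P_C=G_{g,1}$. For $x\in X_n$ let
$m(x)$ be the number of pairs $j<j'$ with $x_j\neq x_{j'}$, and put
\[
w_i(x):=t^{|x|+a_im(x)}\prod_{\ell\in\operatorname{run}(x)}G_{i,\ell}.
\]

\begin{lemma}\label{lem:G}
For $i\geq1$ we have $G_{i,k}=\sum_{x\in X^i_{kp_i}}w_{i-1}(x)$. Every $G_{i,k}$
is a polynomial with nonnegative coefficients and constant term $1$.
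\end{lemma}

\begin{proof}
From $q_i=b_i+p_ia_{i-1}$ and \eqref{eq:mu} we obtain
\[
\Delta_i(k)=\Delta_{i-1}(kp_i)+\tfrac12\big(k^2p_ib_i-kp_i-kb_i+k\big).
\]
For $x\in X_n$ we also have
$\Delta_{i-1}(n)-\sum_{\ell\in\operatorname{run}(x)}\Delta_{i-1}(\ell)
=a_{i-1}m(x)$. Substituting these into \eqref{eq:R} proves the formula. The
second claim follows by induction, as only $x=0$ contributes to the constant
term.
\end{proof}

\subsection{The first deviation}
We obtain comparison series by dropping the admissibility condition. Put
\[
B_{-1}:=\prod_{j\geq1}\frac1{1-t^j},\qquad
B_i:=\sum_{x\in X_{e_i}}w_i(x)\quad(0\leq i\leq g).
\]
The power series $B_i$ depends only on $\beta_0,\dots,\beta_i$. Since
$X_1=\{0\}$, we have $B_g=P_C$. Further, put
\[
\kappa_0:=\beta_0,\qquad
\kappa_i:=\beta_i-\lfloor\beta_i/e_{i-1}\rfloor\quad(1\leq i\leq g).
\]
For $i\geq1$ the generator $\beta_i$ is the $\kappa_i$-th positive integer not
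divisible by $e_{i-1}$. Moreover, $\kappa_i$ is the least integer greater than
$\gamma_i(e_{i-1}-1)=\beta_i-\beta_i/e_{i-1}$.

\begin{prop}\label{prop:jac}
For $0\leq i\leq g$ we have $\ord(P_C-B_{i-1})=\kappa_i$.
\end{prop}

\begin{proof}
For $1\leq i<g$ we have $p_i,e_i\geq2$, and therefore
\begin{equation}\label{eq:kappa}
\kappa_i\leq\beta_i=q_ie_i\leq a_i(e_i-1)<\gamma_{i+1}(e_i-1)<\kappa_{i+1}.
\end{equation}
If $g\geq1$, then also $\kappa_0\leq\kappa_1$, because none of the $\beta_0$
integers $1,\dots,\beta_0-1,\beta_0+1$ is divisible by $\beta_0$ or exceeds
$\beta_1$. As $P_C-B_{i-1}=\sum_{j\geq i}(B_j-B_{j-1})$, it suffices to show
that each $B_i-B_{i-1}$ has order $\kappa_i$ and a negative leading coefficient.

For $i=0$ this holds because $B_0=\prod_{j=1}^{\beta_0-1}(1-t^j)^{-1}$. Let
$i\geq1$ and $n=e_{i-1}=p_ie_i$. The term $x=0$ of $B_i$ is $G_{i,e_i}$, so
Lemma \ref{lem:G} gives
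\begin{equation}\label{eq:B}
B_i-B_{i-1}=\sum_{x\in X_{e_i}\setminus\{0\}}w_i(x)
-\sum_{x\in X_n\setminus X^i_n}w_{i-1}(x).
\end{equation}
A nonzero $x\in X_k$ is not constant, so $m(x)\geq k-1$. Hence the first sum,
which is empty for $i=g$, has order greater than $a_i(e_i-1)$ for $i<g$. By
\eqref{eq:kappa} it contains no term of order $\leq\kappa_i$.

A sequence $x$ in the second sum satisfies $x_j>s_i(n-j)$ for some
$1\leq j<n$. Then
\[
|x|\geq jx_j>s_i\,j(n-j)\geq s_i(n-1).
\]
So the integer $\ord w_{i-1}(x)=|x|+a_{i-1}m(x)$ exceeds $\gamma_i(n-1)$, and it
is at least $\kappa_i$. Equality holds for
$x=(\lfloor s_i(n-1)\rfloor+1,0,\dots,0)$. All $w_{i-1}(x)$ have nonnegative
coefficients. Thus the second sum in \eqref{eq:B} has order exactly $\kappa_i$
and a positive leading coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jac}]
One direction is Theorem \ref{thm:KT}. Conversely, suppose that $P_C$ and
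$\beta_0,\dots,\beta_{i-1}$ are known, with $0\leq i\leq g$. Then so is
$B_{i-1}$. Proposition \ref{prop:jac} gives $\kappa_i$, and hence $\beta_i$. We
continue until the greatest common divisor of the generators is $1$.
\end{proof}

\begin{example}
For $P_C=1+t+2t^2+3t^3+4t^4+4t^5+4t^6+3t^7+t^8$ one finds successively
$\kappa_0=4$, $\kappa_1=5$ and $\kappa_2=7$. The fifth positive integer not
divisible by $4$ is $6$, and the seventh odd one is $13$. So the semigroup is
$\langle4,6,13\rangle$.
\end{example}

\section{The Jones polynomial of reducible germs}\label{sec:red}

\subsection{}
We close by showing that Theorem \ref{thm:main} fails for links. Fix
$p,r\geq2$ and positive integers $q_1,\dots,q_{r-1}$ prime to $p$, with
$q_{i+1}>p^2q_i$. Put $b_1=q_1$ and $b_i=q_i-p^2q_{i-1}$ for $i\geq2$. Let
$C(q_1,\dots,q_{r-1})$ be the union of the $r$ branches
\[
C_j:\quad y=\sum_{i=1}^jx^{b_1/p+b_2/p^2+\dots+b_i/p^i}\qquad(0\leq j<r).
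\]
Its link is $L=K_0\cup\dots\cup K_{r-1}$, where $K_0$ is the unknot and $K_j$ is
the $(p,q_j)$-cable of $K_{j-1}$, taken in a neighbourhood which misses the
earlier components \cite{EN}. In particular
\begin{equation}\label{eq:lk}
\lk(K_i,K_j)=p^{\,j-i-1}q_{i+1}\qquad(i<j).
\end{equation}

\begin{prop}\label{prop:red}
Let $\fg$ be any complex simple Lie algebra, and colour all components of $L$ by
$(p-1)\rho$. Then $W_L=\dim_tV_{(p^r-1)\rho}$, independently of
$q_1,\dots,q_{r-1}$.
\end{prop}

\begin{proof}
The Weyl character formula gives the identity, familiar from Steinberg modules,
\[
\ch V_{(p-1)\rho}\cdot\psi^p\big(\ch V_{(k-1)\rho}\big)=\ch V_{(pk-1)\rho}.
\]
So for $\sigma=(p-1)\rho$ and $\lambda=(k-1)\rho$ the sum \eqref{eq:cable} has
one term. Its prefactor is $1$, since
$\theta_{(k-1)\rho}=t^{-(k^2-1)(\rho,\rho)/2}$ and
\[
-pq(k^2-1)-\tfrac qp(p^2-1)+\tfrac qp(p^2k^2-1)=0.
\]
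Thus we may erase a last component of colour $(k-1)\rho$ if we recolour its
predecessor by $(pk-1)\rho$. After $r-1$ such steps only the unknot remains,
with colour $(p^r-1)\rho$.
\end{proof}

\noindent For $r=2$ this already gives infinitely many inequivalent germs
$y(y^p-x^q)=0$ with the same invariant $W_L$. The Jones polynomial also records
the total linking number, so for it we use a third branch.

\begin{corollary}
For all $r\geq3$ and $M\geq1$ there are $M$ plane curve germs with $r$ branches
which have the same Jones polynomial and pairwise distinct embedded topological
types.
\end{corollary}

\begin{proof}
Take $p=2$ and $\fg=\fsl_2$. By Theorem \ref{thm:rt} (3), Proposition
\ref{prop:red} and \eqref{eq:lk}, the Jones polynomial depends only on $r$ and
\[
\lk(L)=\sum_{i=1}^{r-1}(2^{r-i}-1)\,q_i.
\]
This sum does not change when $(q_{r-2},q_{r-1})$ is replaced by
$(q_{r-2}+2j,\,q_{r-1}-6j)$. If $q_{r-1}$ is large, the new parameters satisfy
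our conditions for all $0\leq j<M$. The resulting germs are inequivalent: by
\eqref{eq:lk}, the largest intersection number of two branches is $q_{r-1}-6j$.
\end{proof}

\begin{example}
For $p=2$ the germs $C(1,19)$ and $C(3,13)$ have the branches
\[
(z,0),\ (z^2,z),\ (z^4,z^2+z^{17})\qquad\text{and}\qquad
(z,0),\ (z^2,z^3),\ (z^4,z^6+z^7).
\]
Both links have total linking number $22$ and Jones polynomial
$t^{30}+t^{32}+t^{34}+t^{36}$. The multiplicities of the two germs are $4$ and
$7$.
\end{example}

\end{document}
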